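\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\opi}{\overline{\pi}}

\title[Elementary proofs for poset modules]
{Elementary proofs for poset modules of the $0$-Hecke algebras and
quasisymmetric power sum expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 05E05, 05E10}
\keywords{Labeled poset, $0$-Hecke algebra, Grothendieck group,
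quasisymmetric power sum}

\begin{document}

\begin{abstract}
Choi--Kim--Oh proved that the Grothendieck groups of the categories of poset
modules of the $0$-Hecke algebras form a Hopf algebra isomorphic to $\QSym$.
First, we prove this theorem directly from the definitions. Two inputs of
their proof become by-products: the classification of the irreducible modules,
and the fact that the quasisymmetric characteristic is a Hopf algebra
isomorphism. Second, we give a short proof of their other main result, which
expands several quasisymmetric analogues of Schur functions in type~1
quasisymmetric power sums. The relevant posets are read off from the tableau
conditions, without weak Bruhat intervals, and Liu--Weselcouch's formula is
derived from one product of two matrices. The description of the coefficients
by border strip tableaux follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

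The $0$-Hecke algebras $H_n(0)$ are related to the ring $\QSym$ of
quasisymmetric functions much as the symmetric groups are related to symmetric
functions. Norton~\cite{Nor} showed that the irreducible $H_n(0)$-modules are
one-dimensional and are indexed by the compositions of $n$.
Duchamp--Krob--Leclerc--Thibon~\cite{DKLT} and Krob--Thibon~\cite{KT}
identified the Grothendieck ring of these algebras with $\QSym$ by means of the
\emph{quasisymmetric characteristic}, and Bergeron--Li~\cite{BL} showed that
this identification respects the Hopf algebra structures.

To a poset $P$ on $\{1,\dots,n\}$, Duchamp--Hivert--Thibon~\cite{DHT} attached
a right $H_n(0)$-module $M_P$ whose characteristic is the $P$-partition
generating function $K_P$ of Stanley~\cite{Sta} and Gessel~\cite{Ges}. Let
$\mathscr P(n)$ be the category of finite direct sums of such modules.
Choi--Kim--Oh~\cite[Theorem 3.5]{CKO} proved that, under induction and
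restriction,
\begin{equation}\label{eq:main}
\bigoplus_{n\ge0}G_0(\mathscr P(n))\;\cong\;
\bigoplus_{n\ge0}G_0(\textbf{mod-}H_n(0))\;\cong\;\QSym
\quad\text{as Hopf algebras.}
\end{equation}
Kim--Searles~\cite{KS} have since found a type $B$ analogue. The other main
result of Choi--Kim--Oh, \cite[Theorem 4.9]{CKO}, expands eight Schur-like
bases of $\QSym$ in the quasisymmetric power sums of
Ballantine--Daugherty--Hicks--Mason--Niese~\cite{BDHMN}. We give short,
self-contained proofs of both theorems.

In Section~\ref{sec:hopf}, we prove \eqref{eq:main}
(Theorem~\ref{thm:hopf}). The proof in \cite{CKO} starts from the Hopf algebra
in the middle of \eqref{eq:main}. It therefore rests on
\cite{Nor,DKLT,KT,BL}, in addition to three facts about poset modules: an exact
sequence \cite[Lemma 3.1]{CKO}, a restriction rule \cite[Lemma 3.3]{CKO}, and
an induction rule \cite[Proposition 3.21]{DHT}. We keep these three facts, and
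prove each in a few lines. The simplification is that nothing else is needed.
We start from $\QSym$ and map $K_P$ to the class of $M_P$. The regular module
is a poset module, which gives the classification of the irreducible modules.
The two rules match the evident formulas for $K_PK_Q$ and $\Delta K_P$, which
gives the Hopf algebra structure. Thus the results quoted in the first
paragraph are proved along the way.

In Section~\ref{sec:power}, we prove Liu--Weselcouch's power sum expansion of
$K_P$ \cite[Theorem 6.9]{LW}, which \cite{CKO} uses as an input
(Theorem~\ref{thm:LW}). Its naturally labeled case is due to
Alexandersson--Sulzgruber~\cite{AS}. We multiply two matrices indexed by the
order ideals of $P$, observe that the entries of the product factor, and
differentiate. Of the power sums we use only their definition. The idea of
encoding a quasisymmetric function by operators on a poset comes from
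Bergeron--Mykytiuk--Sottile--van Willigenburg~\cite{BMSW}, and the relation we
obtain is the noncommutative Newton identity of \cite{GKLLRT}.

In Section~\ref{sec:tab}, we deduce \cite[Theorem 4.9]{CKO} and its border
strip form (Theorem~\ref{thm:Y} and Corollary~\ref{cor:strips}). In
\cite{CKO}, the posets come from Jung--Kim--Lee--Oh's realization of the
tableau modules on weak Bruhat intervals~\cite{JKLO}, combined with
Bj\"orner--Wachs's characterization of such intervals~\cite{BW}. We need
neither result, because each class of tableaux is cut out by inequalities
between pairs of entries, and so is already the set of linear extensions of a
poset. The algorithms for intervals and sink tableaux in
\cite[Sections 5.1 and 5.2]{CKO} are not used or reproved here.

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$. For a composition
$\alpha=(\alpha_1,\dots,\alpha_\ell)\models n$, let
$\set(\alpha)\subseteq[n-1]$ be its set of proper partial sums. The inverse of
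the bijection $\alpha\mapsto\set(\alpha)$ is denoted by $\comp$.

\subsection{Quasisymmetric functions}
The monomial and fundamental quasisymmetric functions
\[
\mathsf M_\alpha=\sum_{i_1<\dots<i_\ell}x_{i_1}^{\alpha_1}\cdots
x_{i_\ell}^{\alpha_\ell},
\qquad
F_\alpha=\sum_{\substack{i_1\le\dots\le i_n\\
i_j<i_{j+1}\text{ for }j\in\set(\alpha)}}x_{i_1}\cdots x_{i_n}
\]
form two $\mathbb Z$-bases of the graded connected Hopf algebra $\QSym$. The
coproduct $\Delta$ evaluates a function on the ordered alphabet
$x_1<x_2<\dots<y_1<y_2<\cdots$.

\subsection{The $0$-Hecke algebra and Grothendieck groups}
The $\mathbb C$-algebra $H_n(0)$ has generators $\opi_1,\dots,\opi_{n-1}$,
subject to the braid relations and $\opi_i^2=-\opi_i$. Put $\pi_i=\opi_i+1$.
The standard basis $\{\opi_\sigma\mid\sigma\in\mathfrak S_n\}$ satisfies
\begin{equation}\label{eq:regular}
\opi_\sigma\opi_i=
\begin{cases}
-\opi_\sigma&\text{if }\sigma(i)>\sigma(i+1),\\
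\opi_{\sigma s_i}&\text{otherwise,}
\end{cases}
\end{equation}
where $s_i=(i\ \,i+1)$. Modules are finite-dimensional, and are right modules
unless stated otherwise. For $\alpha\models n$, let $\mathbf F_\alpha$ be the
one-dimensional module on which $\opi_i$ acts as $-1$ if $i\in\set(\alpha)$
and as $0$ otherwise. These modules are pairwise nonisomorphic.

The generators of $H_{m+n}(0)$ other than $\opi_m$ generate
$H_m(0)\otimes H_n(0)$. Over this subalgebra, $H_{m+n}(0)$ is free on the
minimal coset representatives. Hence the induction product
$M\boxtimes N=(M\otimes N){\uparrow}^{H_{m+n}(0)}$ is exact in $M$ and in $N$,
and has dimension $\binom{m+n}{m}\dim M\dim N$. We write $M{\downarrow}_m$ for
the restriction of an $H_n(0)$-module $M$ to $H_m(0)\otimes H_{n-m}(0)$.

The Grothendieck group $G_0(\mathscr C)$ of a full subcategory $\mathscr C$ of
a module category is generated by the isomorphism classes in $\mathscr C$,
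with the usual relation for each short exact sequence whose terms lie in
$\mathscr C$. The group
$\mathcal G=\bigoplus_{n\ge0}G_0(\textbf{mod-}H_n(0))$ carries the operations
\[
[M]\boxtimes[N]=[M\boxtimes N],\qquad \Delta[M]=\sum_m[M{\downarrow}_m].
\]
As for any two finite-dimensional $\mathbb C$-algebras, the Grothendieck group
of the tensor product is identified with the tensor product of the
Grothendieck groups, by $[N\otimes N']=[N]\otimes[N']$. We do not assume that
these operations satisfy the Hopf algebra axioms.

\subsection{Labeled posets and their modules}
A \emph{poset} will mean a partial order $\preceq$ on a finite set of
integers; the symbol $<$ refers to the usual order. Subsets carry the induced
order, and an \emph{ideal} is a subset that is closed downward. Let $P$ be a
poset with $n$ elements, and let $\Sigma(P)$ be the set of its linear
extensions, written as words $\gamma=\gamma_1\cdots\gamma_n$. Put
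$\Des(\gamma)=\{i\mid\gamma_i>\gamma_{i+1}\}$, and let $\gamma s_i$ be
$\gamma$ with $\gamma_i$ and $\gamma_{i+1}$ interchanged. The \emph{poset
module} $M_P$ of \cite{DHT} has basis $\Sigma(P)$ and action
\begin{equation}\label{eq:action}
\gamma\cdot\opi_i=
\begin{cases}
-\gamma&\text{if }i\in\Des(\gamma),\\
\gamma s_i&\text{otherwise,}
\end{cases}
\end{equation}
where a word outside $\Sigma(P)$ is read as $0$. Increasing relabelings of $P$
do not affect $M_P$. The modules of chains are exactly the $\mathbf F_\alpha$.
By \eqref{eq:regular}, the module of an antichain is the regular module. Let
$\mathscr P(n)$ be the full subcategory of $\textbf{mod-}H_n(0)$ consisting of
the modules isomorphic to finite direct sums of poset modules.

A map $f:P\to\{1,2,\dots\}$ is a \emph{$P$-partition} if $x\prec y$ implies
that $(f(x),x)$ is lexicographically smaller than $(f(y),y)$. Set
$K_P=\sum_f\prod_{u\in P}x_{f(u)}$, summed over all $P$-partitions. Let
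$P\sqcup Q$ denote the disjoint union, with the labels of $Q$ shifted above
those of $P$. We have the classical identities
\begin{gather}
K_P=\sum_{\gamma\in\Sigma(P)}F_{\comp(\Des(\gamma))},\label{eq:fund}\\
K_PK_Q=K_{P\sqcup Q},\qquad
\Delta K_P=\sum_{I\text{ ideal of }P}K_I\otimes K_{P\setminus I}.
\label{eq:KHopf}
\end{gather}
For the first, group the maps $f$ according to the lexicographic order of the
pairs $(f(x),x)$. The second is immediate. For the third, let $I$ be the set
of elements whose value lies in the first of the two alphabets.

\section{The Grothendieck groups of poset module categories}\label{sec:hopf}

This section proves \eqref{eq:main}. Put
$\mathcal G(\mathscr P)=\bigoplus_{n\ge0}G_0(\mathscr P(n))$, and write
$\langle M\rangle$ for the class of $M$ in this group. We begin with the
module versions of \eqref{eq:fund} and \eqref{eq:KHopf}.

\begin{lemma}[cf.\ {\cite[Lemma 3.1]{CKO}}]\label{lem:cut}
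For every poset $P$,
\[
\langle M_P\rangle=\sum_{\gamma\in\Sigma(P)}
\langle\mathbf F_{\comp(\Des(\gamma))}\rangle .
\]
\end{lemma}

\begin{proof}
This is clear for a chain. Otherwise choose incomparable elements $u<v$, and
let $P'$ and $P''$ be generated by $P$ together with $v\prec u$ and
$u\prec v$, respectively. Then $\Sigma(P)=\Sigma(P')\sqcup\Sigma(P'')$. A
generator never moves a smaller letter in front of a larger one, so
$\Sigma(P')$ spans a submodule of $M_P$. By \eqref{eq:action}, this submodule
is $M_{P'}$ and the quotient is $M_{P''}$. Now use induction on
$|\Sigma(P)|$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 3.3]{CKO}, \cite[Proposition 3.21]{DHT}}]
\label{lem:resind}
For all posets $P$ and $Q$ and all $0\le m\le|P|$,
\[
M_P{\downarrow}_m\cong\bigoplus_{\substack{I\text{ ideal of }P\\|I|=m}}
M_I\otimes M_{P\setminus I}
\qquad\text{and}\qquad
M_P\boxtimes M_Q\cong M_{P\sqcup Q}.
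\]
\end{lemma}

\begin{proof}
Cutting a word after its $m$th letter is a bijection from $\Sigma(P)$ to
$\bigsqcup_I\Sigma(I)\times\Sigma(P\setminus I)$. For $i\ne m$, the rule
\eqref{eq:action} involves only one of the two pieces. This gives the first
isomorphism.

In particular, concatenation embeds $M_P\otimes M_Q$ in
$M_{P\sqcup Q}{\downarrow}_{|P|}$, and so induces a homomorphism
$M_P\boxtimes M_Q\to M_{P\sqcup Q}$. The words in $\Sigma(P\sqcup Q)$ are the
shuffles of words $\gamma\in\Sigma(P)$ and $\delta\in\Sigma(Q)$. Each shuffle
is reached from $\gamma\delta$ by repeatedly moving a letter of $Q$ in front
of an adjacent letter of $P$, and each such move is the action of a generator.
The homomorphism is therefore onto, and the two dimensions are equal.
\end{proof}

Define additive maps
\[
\QSym\xrightarrow{\ \Theta\ }\mathcal G(\mathscr P)
\xrightarrow{\ \Xi\ }\mathcal G,
\qquad
\Theta(F_\alpha)=\langle\mathbf F_\alpha\rangle,\quad
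\Xi\langle M\rangle=[M].
\]

\begin{theorem}\label{thm:hopf}
Induction and restriction make $\mathcal G(\mathscr P)$ and $\mathcal G$ into
graded Hopf algebras, and $\Theta$ and $\Xi$ are Hopf algebra isomorphisms.
Moreover, $\Theta(K_P)=\langle M_P\rangle$ for every poset $P$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cut} and \eqref{eq:fund} give $\Theta(K_P)=\langle M_P\rangle$,
so $\Theta$ is onto. Applied to an antichain, the same lemma shows that every
composition factor of the regular module, and hence every irreducible module,
is some $\mathbf F_\alpha$. By the Jordan--H\"older theorem, $\Xi\Theta$
carries a basis to a basis. Thus $\Theta$ and $\Xi$ are bijective.

By Lemma~\ref{lem:resind}, the exact operation $\boxtimes$ preserves the
categories $\mathscr P(n)$. It thus defines a product on
$\mathcal G(\mathscr P)$, which $\Xi$ respects. By the same lemma, the
restrictions of an object $M$ of $\mathscr P(n)$ are direct sums of tensor
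products $N\otimes N'$ of poset modules. The coproduct
$\Delta\langle M\rangle$ is the sum of the corresponding terms
$\langle N\rangle\otimes\langle N'\rangle$. It is well defined and respected
by $\Xi$, because the bijection $\Xi\otimes\Xi$ sends this sum to $\Delta[M]$.

Comparing Lemma~\ref{lem:resind} with \eqref{eq:KHopf}, we see that $\Theta$
respects the product and the coproduct on the functions $K_P$, and these span
$\QSym$. The units and counits are given by the degree-zero components. So the
Hopf algebra axioms pass from $\QSym$ to $\mathcal G(\mathscr P)$ and
$\mathcal G$, and both maps are Hopf algebra isomorphisms.
\end{proof}

The inverse of $\Xi\Theta$ is the quasisymmetric characteristic.

\section{Quasisymmetric power sum expansions I: Labeled posets}
\label{sec:power}

Our goal here is to expand $K_P$ in quasisymmetric power sums. For a
composition $\beta$, put $\pi(\beta)=\prod_j(\beta_1+\dots+\beta_j)$. We say
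that $\beta$ \emph{refines} $\alpha$ if it is a concatenation of compositions
$\beta^{(i)}\models\alpha_i$, and then we put
$\pi(\beta,\alpha)=\prod_i\pi(\beta^{(i)})$. The \emph{type~1 quasisymmetric
power sum} $\Psi_\beta$ of \cite{BDHMN} is given by
\begin{equation}\label{eq:Psi}
\frac{\Psi_\beta}{z_\beta}=\sum_{\alpha:\ \beta\text{ refines }\alpha}
\frac{\mathsf M_\alpha}{\pi(\beta,\alpha)},
\end{equation}
where $z_\beta=\prod_i i^{m_i}m_i!$ if $\beta$ has $m_i$ parts equal to $i$.

\subsection{Starred $P$-partitions and rooted layers}\label{sub:starred}
Fix a poset $P$ with $n$ elements, and write $x\lessdot y$ when $y$ covers
$x$. We recall the terminology of \cite{LW}. An \emph{enriched $P$-partition}
is an order-preserving map $f$ from $P$ to the chain $-1,1,-2,2,\dots$ such
that the image of $|f|$ is some $[k]$ and, whenever $x\lessdot y$ and
$|f(x)|=|f(y)|$,
\begin{equation}\label{eq:enriched}
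f(y)>0\ \text{ if }x<y,\qquad f(x)<0\ \text{ if }x>y.
\end{equation}
An element $x$ is \emph{ambiguous} if changing the sign of $f(x)$ gives
another enriched $P$-partition. The \emph{starred $P$-partition} $f^*$ is
obtained by replacing $f(x)$ with the symbol $|f(x)|^*$ at each ambiguous $x$.
We put $\sign(f^*)=(-1)^r$, where $r$ is the number of elements at which $f^*$
is negative. For $\beta\models n$, let $\mathsf{pt}_P(\beta)$ be the set of
those $f^*$ in which, for each part $\beta_i$, there are $\beta_i$ elements of
absolute value $i$ and exactly one of them is starred.

A \emph{layer} is a set $B=J\setminus I$, where $I\subseteq J$ are ideals. Its
order is generated by the covering relations of $P$ that it contains. Put
\begin{align*}
B^-&=\{x\in B\mid x\lessdot y\text{ and }x>y\text{ for some }y\in B\},\\
B^+&=\{y\in B\mid x\lessdot y\text{ and }x<y\text{ for some }x\in B\},
\end{align*}
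and $B^0=B\setminus(B^-\cup B^+)$. Call $B$ \emph{rooted} if
$B^-\cap B^+=\emptyset$ and $|B^0|=1$.

The level sets $B_1,\dots,B_k$ of $|f|$ are the successive layers of a chain
of ideals from $\emptyset$ to $P$. Given such a chain, \eqref{eq:enriched}
says that $f$ is negative on each $B_i^-$ and positive on each $B_i^+$, and it
already implies that $f$ is order-preserving. The ambiguous elements are
therefore those of the sets $B_i^0$. Hence \emph{$\mathsf{pt}_P(\beta)$ is in
bijection with the chains of ideals from $\emptyset$ to $P$ whose layers $B_i$
are rooted and have sizes $\beta_i$, and
$\sign(f^*)=\prod_i(-1)^{|B_i^-|}$.}

\subsection{A Newton identity}
We define square matrices $h_k,e_k,p_k$ indexed by the ideals of $P$. Their
$(I,J)$-entries vanish unless $I\subseteq J$ and $B=J\setminus I$ has $k$
elements. In that case,
\begin{gather*}
h_k(I,J)=1\ \text{ if }B^-=\emptyset,\qquad
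e_k(I,J)=1\ \text{ if }B^+=\emptyset,\\
p_k(I,J)=(-1)^{|B^-|}\ \text{ if $B$ is rooted},
\end{gather*}
and all remaining entries are $0$.

\begin{lemma}\label{lem:newton}
For $k\ge1$, we have $k\,h_k=\sum_{j=1}^kh_{k-j}\,p_j$.
\end{lemma}

\begin{proof}
Put $\mathbf h(t)=\sum_kh_kt^k$ and $\mathbf e=\sum_k(-1)^ke_k$. Let
$I\subseteq J$ be ideals and $B=J\setminus I$. The $(I,J)$-entry of
$\mathbf e\,\mathbf h(t)$ is $\sum_A(-1)^{|A|}t^{|B\setminus A|}$, summed over
the ideals $A$ of $B$ with $A^+=(B\setminus A)^-=\emptyset$. We claim that
these are exactly the subsets satisfying
\[
B^-\subseteq A\subseteq B\setminus B^+.
\]
Indeed, for any ideal $A$ of $B$ we have $A^+=A\cap B^+$ and
$(B\setminus A)^-=B^-\setminus A$. Moreover, a subset as displayed is
automatically an ideal, since each cover $x\lessdot y$ in $B$ has $x\in B^-$
or $y\in B^+$, and hence $x\in A$ or $y\notin A$. This proves the claim.

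The entry is therefore $0$ if $B^-\cap B^+\ne\emptyset$, and otherwise it is
\begin{equation}\label{eq:product}
(-1)^{|B^-|}\,t^{|B^+|}\,(t-1)^{|B^0|}.
\end{equation}
If $B\ne\emptyset$, the smallest integer in $B$ lies in $B^0$. So
$\mathbf e\,\mathbf h(1)$ is the identity matrix. Differentiating
\eqref{eq:product} at $t=1$ gives $\mathbf e\,\mathbf h'(1)=\sum_jp_j$. Thus
$\mathbf h'(1)=\mathbf h(1)\sum_jp_j$, and the entries with
$|J\setminus I|=k$ give the assertion.
\end{proof}

\begin{theorem}[Liu--Weselcouch]\label{thm:LW}
For every poset $P$ with $n$ elements,
\[
K_P=\sum_{\beta\models n}\ \sum_{f^*\in\mathsf{pt}_P(\beta)}
\sign(f^*)\,\frac{\Psi_\beta}{z_\beta}.
\]
\end{theorem}

\begin{proof}
Write $h_\alpha=h_{\alpha_1}h_{\alpha_2}\cdots$ and
$p_\beta=p_{\beta_1}p_{\beta_2}\cdots$. Iterating Lemma~\ref{lem:newton} gives
$h_k=\sum_{\beta\models k}p_\beta/\pi(\beta)$. The $P$-partition condition
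need only be checked on covers, so a $P$-partition is an order-preserving map
whose level sets $B$ satisfy $B^-=\emptyset$. Using \eqref{eq:Psi}, we obtain
\[
K_P=\sum_{\alpha}h_\alpha(\emptyset,P)\,\mathsf M_\alpha
=\sum_{\alpha}\sum_{\beta\text{ refines }\alpha}
\frac{p_\beta(\emptyset,P)}{\pi(\beta,\alpha)}\,\mathsf M_\alpha
=\sum_{\beta}p_\beta(\emptyset,P)\,\frac{\Psi_\beta}{z_\beta}.
\]
By Section~\ref{sub:starred}, $p_\beta(\emptyset,P)$ is the signed count of
$\mathsf{pt}_P(\beta)$.
\end{proof}

\begin{remark}
The vanishing of \eqref{eq:product} at $t=1$ is the cancellation behind the
known formula for the antipode of $K_P$; see Grinberg~\cite{Gri}. For a skew
shape, \eqref{eq:product} is the classical value of a skew Schur function at a
difference of two one-letter alphabets.
\end{remark}

\section{Quasisymmetric power sum expansions II: Tableaux}\label{sec:tab}

We now apply Theorem~\ref{thm:LW} to the Schur-like bases treated in
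\cite{CKO}.

\subsection{The functions and their modules}\label{sub:families}
Let $\alpha\models n$. The diagram of $\alpha$ has a box $(a,k)$ in row $a$
from the top and column $k$ from the left whenever $1\le k\le\alpha_a$. We
consider three kinds of bijective fillings $\tau$ of this diagram by $[n]$.
Each kind has its own notions of descent and of \emph{blocked} descent.
\begin{itemize}
\item \emph{Standard immaculate tableaux} (SIT). Rows increase rightward and
the first column increases downward. An entry $i$ is a descent if $i+1$ is in
a lower row. It is blocked if both entries are in the first column.

\item \emph{Standard extended tableaux} (SET). Rows increase rightward and all
columns increase downward. An entry $i$ is a descent if $i+1$ is weakly to its
left. It is blocked if both entries are in the same column.

\item \emph{Standard reverse composition tableaux} (SRCT). Rows decrease
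rightward and the first column increases downward. In addition, the
\emph{triple rule} holds: if $a<b$ and $\tau(a,k)>\tau(b,k+1)$, then $(a,k+1)$
is a box and $\tau(a,k+1)>\tau(b,k+1)$. An entry $i$ is a descent if $i+1$ is
weakly to its right. It is blocked if $i+1$ is in the same column, or is in
the next column and in a lower row.
\end{itemize}
The sum $\sum_\tau F_{\comp(\Des(\tau))}$ is, respectively, the dual
immaculate function $\mathfrak S^*_\alpha$~\cite{BBSSZ1}, the extended Schur
function $\mathcal E_\alpha$~\cite{AsS}, and the quasisymmetric Schur function
$\mathcal S_\alpha$~\cite{HLMW}. The associated left modules
\cite{BBSSZ2,Sea,TW} have the tableaux as bases. The generator $\pi_i$ fixes
$\tau$ if $i$ is not a descent, and kills $\tau$ if $i$ is a blocked descent.
Otherwise it sends $\tau$ to the filling $s_i\tau$ in which $i$ and $i+1$ are
interchanged.

The SITs of shape $\alpha$ form one \emph{class}, and so do the SETs. Two
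SRCTs of shape $\alpha$ are in the same class if their entries have the same
relative order in every column. Let $V_E$ be the span of a class $E$. The
$V_E$ are the indecomposable summands of the three modules
\cite{BBSSZ2,Sea,Kon}. We mention indecomposability only to match the indexing
in \cite{CKO}; no proof below uses it.

The remaining families arise from twists by Fayers's
(anti-)involutions~\cite{Fay}. If $\opi_i$ acts on a left or right module $V$
by the operator $A_i$, then it acts on $\phi[V]$ by $A_{n-i}$ and on
$\theta\chi[V]$ by the transpose $-(1+A_i)^{\mathsf T}$. Let $\rho$ and $\psi$
be the linear involutions of $\QSym$ that act on $F_\alpha$ by reversing
$\alpha$ and by complementing $\set(\alpha)$, respectively. From now on,
$(Y_\alpha,\mathbf Y_\alpha)$ is one of the three pairs of a function and a
module above, or the image of such a pair under $(\rho,\phi)$,
$(\psi,\theta\chi)$, or both. Up to reversing $\alpha$, this includes the
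eight families tabulated in \cite[Section 4.2]{CKO}. We write
$\mathsf{ind}(\mathbf Y_\alpha)$ for the family of summands $V_E$, twisted
accordingly.

\subsection{The posets of the summands}
For a left module $V$, let $\mathcal F_n(V)$ be the dual space with the right
action $(\lambda\cdot\opi_i)(v)=\lambda(\opi_iv)$. Since this construction
just transposes the operators $A_i$, it commutes with both twists. Suppose
that $V$ has a basis $\{v_\gamma\mid\gamma\in\Sigma(P)\}$ such that
\begin{equation}\label{eq:left}
\pi_iv_\gamma=
\begin{cases}
v_{\gamma s_i}&\text{if }i\in\Des(\gamma),\\
v_\gamma&\text{otherwise,}
\end{cases}
\end{equation}
where $v_\delta=0$ for $\delta\notin\Sigma(P)$. Then
$\mathcal F_n(V)\cong M_P$, because the coefficient of $v_\gamma$ in
$\opi_iv_\delta$ equals the coefficient of $\delta$ in $\gamma\cdot\opi_i$.
Indeed, both vanish unless $i\in\Des(\delta)$, and in that case both are $-1$
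for $\gamma=\delta$, $1$ for $\gamma=\delta s_i$, and $0$ for any other
$\gamma$.

\begin{lemma}\label{lem:class}
For every class $E$, there is a poset $P_E$ on $[n]$ such that
\[
\mathcal F_n(V_E)\cong M_{P_E}\qquad\text{and}\qquad
K_{P_E}=\sum_{\tau\in E}F_{\comp(\Des(\tau))}.
\]
\end{lemma}

\begin{proof}
The class $E$ consists of the bijective fillings that satisfy a fixed list of
inequalities $\tau(x)<\tau(y)$. For SITs and SETs, this is the definition. For
SRCTs, list the inequalities that fix the order within each row and each
column. Given these, the contrapositive of the triple rule adds the inequality
\begin{equation}\label{eq:diag}
\tau(a,k)<\tau(b,k+1)\qquad(a<b)
\end{equation}
whenever $(a,k+1)$ is not a box or $\tau(a,k+1)<\tau(b,k+1)$. This condition
depends only on $E$.

Let $P_E$ be the order on the boxes generated by the list, with the boxes
labeled $1,\dots,n$ as follows.
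\begin{itemize}
\item SIT: row by row from the bottom, each row from left to right.
\item SET: column by column from the left, each column from bottom to top.
\item SRCT: column by column from the right, each column in decreasing order
of its entries.
\end{itemize}
Let $\gamma_\tau$ be the word whose $i$th letter is the label of the box
containing $i$. Then $\tau\mapsto\gamma_\tau$ is a bijection from $E$ to
$\Sigma(P_E)$, and $\gamma_{s_i\tau}=\gamma_\tau s_i$. Each labeling is chosen
so that $\Des(\gamma_\tau)=\Des(\tau)$. The second assertion now follows from
\eqref{eq:fund}.

For the first, it suffices by \eqref{eq:left} to show that a descent $i$ of
$\tau$ is blocked exactly when $s_i\tau\notin E$, that is, when the list
compares the boxes of $i$ and $i+1$. These boxes are in different rows. The
listed inequalities between different rows are the column inequalities and
\eqref{eq:diag}, and each makes the descent blocked. Conversely, a blocked
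descent within a column corresponds to a listed inequality. The only other
blocked descents occur in SRCTs, with $\tau(a,k)=i$, $\tau(b,k+1)=i+1$ and
$a<b$. In that case $\tau(a,k+1)<i$ if this box exists, so \eqref{eq:diag} is
listed.
\end{proof}

For a poset $P$ on $[n]$, let $\overline P$ be its relabeling by
$x\mapsto n+1-x$, and let $P^*$ be its order dual.

\begin{lemma}[cf.\ {\cite[Theorem 3.6]{CKO}}]\label{lem:twist}
We have $\phi[M_P]\cong M_{\overline P^*}$ and
$\theta\chi[M_P]\cong M_{\overline P}$. Likewise,
$\rho(K_P)=K_{\overline P^*}$ and $\psi(K_P)=K_{\overline P}$.
\end{lemma}

\begin{proof}
Relabeling and reversing words is a bijection
$\Sigma(P)\to\Sigma(\overline P^*)$. It turns descents and interchanges at $i$
into descents and interchanges at $n-i$, which proves the assertions on $\phi$
and $\rho$. Relabeling alone is a bijection
$\Sigma(P)\to\Sigma(\overline P)$ that complements descent sets, which proves
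the assertion on $\psi$. Its effect on the matrix $A_i$ of \eqref{eq:action}
is to exchange the diagonal values $0$ and $-1$ and to transpose. The result
is $-(1+A_i)^{\mathsf T}$ with the off-diagonal entries negated. Multiplying
each basis element $\gamma$ by $\operatorname{sgn}(\gamma)$ removes this
discrepancy.
\end{proof}

\begin{theorem}\label{thm:Y}
For each $V\in\mathsf{ind}(\mathbf Y_\alpha)$, there is a poset $P_V$ on $[n]$
with $M_{P_V}\cong\mathcal F_n(V)$. For every choice of such posets,
\[
Y_\alpha=\sum_{V\in\mathsf{ind}(\mathbf Y_\alpha)}K_{P_V}
=\sum_{V\in\mathsf{ind}(\mathbf Y_\alpha)}\ \sum_{\beta\models n}\
\sum_{f^*\in\mathsf{pt}_{P_V}(\beta)}\sign(f^*)\,\frac{\Psi_\beta}{z_\beta}.
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:class} and~\ref{lem:twist} provide one choice for which the
first equality holds. By Theorem~\ref{thm:hopf}, $K_P$ depends only on the
isomorphism class of $M_P$, so the equality holds for every choice. The second
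equality is Theorem~\ref{thm:LW}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:Y} applies to the particular posets in
\cite[Theorem 4.9]{CKO}. Those are defined by identifying $V$ with the module
of a left weak Bruhat interval $U$ and requiring
$\Sigma(P_V)=\{w_0\xi^{-1}\mid\xi\in U\}$, where $w_0$ is the longest
permutation. That module has basis $U$. The generator $\pi_i$ fixes $\xi$ if
$\xi^{-1}(i)>\xi^{-1}(i+1)$, and otherwise sends it to $s_i\xi$, read as $0$
outside $U$. With $v_{w_0\xi^{-1}}=\xi$, this is exactly \eqref{eq:left}.
\end{remark}

\begin{example}
The SRCTs of shape $(2,1,3)$ form a single class, whose poset is generated by
$3\prec6\prec5\prec2\prec4$ and $3\prec1\prec2$. The linear extensions
$365124$, $361524$ and $316524$ give
\[
\mathcal S_{(2,1,3)}=F_{(2,1,3)}+F_{(2,2,2)}+F_{(1,2,1,2)}.
\]
The ideals of size $3$ are $\{3,5,6\}$ and $\{1,3,6\}$. The first is not
rooted, since $6\in B^-\cap B^+$. The second and its complement are rooted,
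with $B^-=\{3\}$ and $B^-=\{5\}$, respectively. Hence
$\Psi_{(3,3)}/z_{(3,3)}$ has coefficient $1$ in $\mathcal S_{(2,1,3)}$.
\end{example}

\subsection{Border strip tableaux}
Let $Y_\alpha$ be $\mathfrak S^*_\alpha$ or $\mathcal E_\alpha$. We recall the
\emph{border strips} of \cite[Section 5.3]{CKO}. For $\mathfrak S^*_\alpha$, a
border strip is a segment of one row, or a union of nonempty initial segments
of consecutive rows. For $\mathcal E_\alpha$, it is a connected set $B$ of
boxes in which no box has both its left neighbor in $B$ and a box of $B$ below
it in its column. Here successive boxes of a column of the diagram count as
adjacent, even when shorter rows lie between them.

A \emph{border strip tableau} $T$ of shape $\alpha$ and type $\beta$ is a
filling in which the entries equal to $i$ form a border strip of size
$\beta_i$, for each $i$. Its entries must increase weakly along the rows, and
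down the first column (for $\mathfrak S^*_\alpha$) or down every column (for
$\mathcal E_\alpha$). A strip that meets $r$ rows has height $r-1$, and
$\mathrm{ht}(T)$ is the sum of the heights of the strips of $T$.

\begin{corollary}\label{cor:strips}
The coefficient of $\Psi_\beta/z_\beta$ in $Y_\alpha$ is
$\sum_T(-1)^{\mathrm{ht}(T)}$, summed over the border strip tableaux of shape
$\alpha$ and type $\beta$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:LW} to the poset $P_E$ of Lemma~\ref{lem:class}. Its
chains of ideals correspond to the fillings that increase weakly as above. It
therefore suffices to show that a nonempty layer $B$ is rooted exactly when it
is a border strip, and that its height is then $|B^-|$.

The covers of $P_E$ go from a box to its right neighbor, where the label
increases, and from a box to the next box down its column, where the label
decreases. For $\mathfrak S^*_\alpha$, covers of the second kind occur only in
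the first column. So $B^+$ consists of the boxes of $B$ whose left neighbor is
in $B$, and $B^-$ consists of those covered by a box of $B$ in the same
column.

Suppose that $B^-\cap B^+=\emptyset$. In the Hasse diagram of $B$, a box of
$B^0$ has no neighbor with a smaller label, and every other box has exactly
one. The Hasse diagram is thus a forest with $|B^0|$ components. Hence a layer
is rooted exactly when $B^-\cap B^+=\emptyset$ and its Hasse diagram is
connected. For $\mathcal E_\alpha$, a layer meets each column in successive
boxes, so this is the definition of a border strip. For
$\mathfrak S^*_\alpha$, the first condition is automatic. The second describes
the border strips, because different rows are joined only through the first
column.

Finally, each row that meets a rooted layer $B$ contains exactly one box of
$B\setminus B^+$. The number of such rows is therefore $|B^-|+1$.
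\end{proof}

\begin{remark}
Murnaghan--Nakayama rules for the bases dual to $\mathfrak S^*_\alpha$ and
$\mathcal S_\alpha$ were found earlier by
Berg--Bergeron--Saliola--Serrano--Zabrocki~\cite{BBSSZ3} and
Tewari~\cite{Tew}, respectively.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} P.~Alexandersson and R.~Sulzgruber,
\emph{$P$-partitions and $p$-positivity},
Int. Math. Res. Not. IMRN (2021); arXiv:1807.02460.

\bibitem{AsS} S.~Assaf and D.~Searles,
\emph{Kohnert polynomials}, Exp. Math. \textbf{31} (2022), 93--119.

\bibitem{BDHMN} C.~Ballantine, Z.~Daugherty, A.~Hicks, S.~Mason, and E.~Niese,
\emph{On quasisymmetric power sums},
J. Combin. Theory Ser. A \textbf{175} (2020), 105273; arXiv:1710.11613.

\bibitem{BBSSZ1} C.~Berg, N.~Bergeron, F.~Saliola, L.~Serrano, and M.~Zabrocki,
\emph{A lift of the Schur and Hall--Littlewood bases to non-commutative
symmetric functions}, Canad. J. Math. \textbf{66} (2014), 525--565.

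\bibitem{BBSSZ2} C.~Berg, N.~Bergeron, F.~Saliola, L.~Serrano, and M.~Zabrocki,
\emph{Indecomposable modules for the dual immaculate basis of quasi-symmetric
functions}, Proc. Amer. Math. Soc. \textbf{143} (2015), 991--1000.

\bibitem{BBSSZ3} C.~Berg, N.~Bergeron, F.~Saliola, L.~Serrano, and M.~Zabrocki,
\emph{Multiplicative structures of the immaculate basis of non-commutative
symmetric functions}, arXiv:1305.4700.

\bibitem{BL} N.~Bergeron and H.~Li,
\emph{Algebraic structures on Grothendieck groups of a tower of algebras},
J. Algebra \textbf{321} (2009), 2068--2084.

\bibitem{BMSW} N.~Bergeron, S.~Mykytiuk, F.~Sottile, and S.~van Willigenburg,
\emph{Noncommutative Pieri operators on posets},
J. Combin. Theory Ser. A \textbf{91} (2000), 84--110.

\bibitem{BW} A.~Bj\"orner and M.~Wachs,
\emph{Permutation statistics and linear extensions of posets},
J. Combin. Theory Ser. A \textbf{58} (1991), 85--114.

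\bibitem{CKO} S.-I.~Choi, Y.-H.~Kim, and Y.-T.~Oh,
\emph{Poset modules of the $0$-Hecke algebras and related quasisymmetric power
sum expansions}, European J. Combin. (2024); arXiv:2308.10456.

\bibitem{DHT} G.~Duchamp, F.~Hivert, and J.-Y.~Thibon,
\emph{Noncommutative symmetric functions VI: Free quasi-symmetric functions
and related algebras}, Internat. J. Algebra Comput. \textbf{12} (2002),
671--717.

\bibitem{DKLT} G.~Duchamp, D.~Krob, B.~Leclerc, and J.-Y.~Thibon,
\emph{Fonctions quasi-sym\'etriques, fonctions sym\'etriques non commutatives
et alg\`ebres de Hecke \`a $q=0$},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 107--112.

\bibitem{Fay} M.~Fayers, \emph{$0$-Hecke algebras of finite Coxeter groups},
J. Pure Appl. Algebra \textbf{199} (2005), 27--41.

\bibitem{GKLLRT} I.~Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~Retakh, and
J.-Y.~Thibon, \emph{Noncommutative symmetric functions},
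Adv. Math. \textbf{112} (1995), 218--348.

\bibitem{Ges} I.~Gessel,
\emph{Multipartite $P$-partitions and inner products of skew Schur functions},
Contemp. Math. \textbf{34} (1984), 289--317.

\bibitem{Gri} D.~Grinberg, \emph{Double posets and the antipode of QSym},
arXiv:1509.08355.

\bibitem{HLMW} J.~Haglund, K.~Luoto, S.~Mason, and S.~van Willigenburg,
\emph{Quasisymmetric Schur functions},
J. Combin. Theory Ser. A \textbf{118} (2011), 463--490.

\bibitem{JKLO} W.-S.~Jung, Y.-H.~Kim, S.-Y.~Lee, and Y.-T.~Oh,
\emph{Weak Bruhat interval modules of the $0$-Hecke algebra},
Math. Z. \textbf{301} (2022), 3755--3786.

\bibitem{KS} Y.-H.~Kim and D.~Searles,
\emph{Poset modules of the $0$-Hecke algebras of type $B$}, arXiv:2601.22926.

\bibitem{Kon} S.~K\"onig,
\emph{The decomposition of $0$-Hecke modules associated to quasisymmetric
Schur functions}, Algebr. Comb. \textbf{2} (2019), 735--751.

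\bibitem{KT} D.~Krob and J.-Y.~Thibon,
\emph{Noncommutative symmetric functions IV: Quantum linear groups and Hecke
algebras at $q=0$}, J. Algebraic Combin. \textbf{6} (1997), 339--376.

\bibitem{LW} R.~I.~Liu and M.~Weselcouch,
\emph{$P$-partitions and quasisymmetric power sums},
Int. Math. Res. Not. IMRN (2021); arXiv:1903.00551.

\bibitem{Nor} P.~N.~Norton, \emph{$0$-Hecke algebras},
J. Austral. Math. Soc. Ser. A \textbf{27} (1979), 337--357.

\bibitem{Sea} D.~Searles,
\emph{Indecomposable $0$-Hecke modules for extended Schur functions},
Proc. Amer. Math. Soc. \textbf{148} (2020), 1933--1943.

\bibitem{Sta} R.~P.~Stanley, \emph{Ordered structures and partitions},
Mem. Amer. Math. Soc. \textbf{119} (1972).

\bibitem{Tew} V.~Tewari,
\emph{A Murnaghan--Nakayama rule for noncommutative Schur functions},
arXiv:1403.0607.

\bibitem{TW} V.~Tewari and S.~van Willigenburg,
\emph{Modules of the $0$-Hecke algebra and quasisymmetric Schur functions},
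Adv. Math. \textbf{285} (2015), 1025--1065.

\end{thebibliography}

\end{document}
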